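# Zeeman clusters of the hydrogen atom at every field strength: limit laws and sharp thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avendaño-Camacho, Hislop and Villegas-Blas found the limiting eigenvalue distribution in a cluster of the semiclassical hydrogen atom in a magnetic field of strength $b=Bh^q$, for $q>33/2$. We determine the limiting distribution with no restriction on $b$. Their law holds if and only if $b\to0$, and we give the laws that replace it for stronger fields. The cluster is isolated up to the sharp threshold $b=h$. We also determine the distribution inside the sub-clusters. It is given by the Kepler average of the diamagnetic term if and only if $\limsup b^2/h\le16/5$, and we compute it beyond this threshold.

## 1. Introduction and results

Write $r=|x|$, $\varrho^2=x_1^2+x_2^2$ and $z=x_3$. With Planck parameter $h=1/n$, $n\in\mathbb N$, and field strength $b>0$, the hydrogen Zeeman Hamiltonian on $L^2(\mathbb R^3)$ is
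$$H_{n,b}=-\frac1{2n^2}\Delta-\frac1r-\frac b{2n}L_3+\frac{b^2}8\varrho^2,\qquad L_3=-i\partial_\varphi .$$
In the notation of [AHV], $n=N+1$ and $b=\epsilon(h)B$. At $b=0$, the number $-1/2$ is an eigenvalue of multiplicity $n^2$. Let $\mu_L$ be the normalized Liouville measure on the Kepler energy surface $\Sigma$ of energy $-1/2$, and let $\ell$ be the classical angular momentum.

### 1.1 Previous results

The main theorem of [AHV] (Theorems 1.1–1.3 there) assumes $b=Bh^q$ with $q>33/2$. It states that $-1/2$ splits into an isolated cluster of $n^2$ eigenvalues $E$, and that for continuous $f$
$$\frac1{n^2}\sum_E f\Big(\frac{E+1/2}{b}\Big)\longrightarrow\int_\Sigma f(-\ell_3/2)\,d\mu_L=\int_{-1}^1f(-u/2)\,(1-|u|)\,du .\tag{1}$$
For $q>19$, [AHV, §7] also resolves the cluster into sub-clusters. Limit theorems for clusters and sub-clusters, with the same exponents $33/2$ and $19$, were announced in [V]. To my knowledge these are the best exponents available. For bounded perturbations, [UV] allows size $h^{1+\delta}$, but that result does not cover the Zeeman perturbation.

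The averaged diamagnetic term was found by Solov'ev [S] and Herrick [H]. Algebraic averaging for this problem was developed in [DG] and [KN], and asymptotic solutions near sub-cluster edges are constructed in [P]. We use this algebra and the averaging idea of [W]. What we add is a two-sided control of every eigenvalue, with its index, that is uniform in all quantum numbers.

### 1.2 The cluster

On $\mathcal H_m=\ker(L_3-m)$, a dilation turns $H_{n,b}$ into
$$n^2D_m(t)-\frac{bm}{2n},\qquad D_m(t)=\Big(-\frac12\Delta-\frac1r+t\varrho^2\Big)\Big|_{\mathcal H_m},\qquad t=\frac{b^2}{8n^6}.$$
We use the following known fact ([AHS]; see [AHV, §3.1]). The essential spectrum of $D_m(t)$ begins at $(|m|+1)\sqrt{2t}$, and there are infinitely many eigenvalues $e_{m,1}(t)\le e_{m,2}(t)\le\cdots$ below it.

For $|m|<n$ put $d=n-|m|$. Then $e_{m,k}(0)=-1/(2n^2)$ exactly when $k=\binom d2+j$ with $1\le j\le d$. The $n^2$ eigenvalues that issue from $-1/2$ are therefore
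$$E_{n,m,j}(b)=n^2\,e_{m,\binom d2+j}\Big(\frac{b^2}{8n^6}\Big)-\frac{bm}{2n},\qquad |m|<n,\quad 1\le j\le d .\tag{2}$$
They form the *cluster*, and those with a given $m$ form a *sub-cluster*. By Theorem 2(a), this is the cluster of [AHV] in the range treated there. Define
$$X_{n,m,j}=\frac{E_{n,m,j}+1/2}{b},\qquad Y_{n,m,j}=\frac8{b^2}\Big(E_{n,m,j}+\frac12+\frac{bm}{2n}\Big),$$
so that $X_{n,m,j}=-\frac m{2n}+\frac b8Y_{n,m,j}$. In all limits, $n\to\infty$ and $b=b_n$.

### 1.3 New results

Put $u_-=\max(-u,0)$ and
$$U_{u,b}(\varrho,z)=\frac12\Big(\frac u\varrho-\frac{b\varrho}2\Big)^2-\frac1r,\qquad \mathcal N_{u,b}(E)=\frac1{2\pi}\iint_{\varrho>0}(E-U_{u,b})_+\,d\varrho\,dz .$$
For $0<|u|<1$ and $0<b<\infty$, let
$$\mathcal E_b(u)=\sup\big\{E<bu_-:\ \mathcal N_{u,b}(E)\le\tfrac12(1-|u|)^2\big\},\qquad \mathcal X_b(u)=\frac{\mathcal E_b(u)+1/2}{b}.$$
Set also $\mathcal X_0(u)=-u/2$ and $\mathcal X_\infty(u)=u_-$.

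**Theorem 1 (all field strengths).**

(a) For all $n,m,j$ and all $b>0$, we have $0\le Y_{n,m,j}\le(2+1/n)^2$. For Lipschitz $f$, the two sides of (1) differ by at most $\operatorname{Lip}(f)\big(\frac1{2n}+\frac{9b}8\big)$.

(b) If $b_n\to b_*\in[0,\infty]$, then for every continuous $f$
$$\frac1{n^2}\sum_{m,j}f(X_{n,m,j})\longrightarrow\int_{-1}^1f(\mathcal X_{b_*}(u))\,(1-|u|)\,du .$$

(c) The law (1) holds for all continuous $f$ **if and only if $b_n\to0$**. This remains true if each $e_{m,k}(t)$ in (2) is replaced by any continuous function $\tilde e(t)\in\operatorname{spec}D_m(t)$ with the same value at $t=0$.

Thus the criterion in (c) does not depend on how eigenvalues are followed through crossings. The next theorem describes the whole spectrum near $-1/2$. Its part (b) involves no labelling.

**Theorem 2 (isolation and traces).** Let $b_n\to0$.

(a) If $\limsup nb_n<1$, then for large $n$ the spectrum of $H_{n,b_n}$ in $\{|E+\frac12|\le\frac1{2n}\}$ is exactly the cluster, with multiplicity, and the sub-clusters lie in disjoint intervals. If $\liminf nb_n>1$, then for some $c>0$ and all large $n$ the convex hull of the cluster contains at least $cn^2$ further eigenvalues.

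(b) For $f\in C_c(\mathbb R)$,
$$\frac1{n^2}\operatorname{Tr}f\Big(\frac{H_{n,b_n}+1/2}{b_n}\Big)=\sum_{s\in\mathbb Z}\int_{-1}^1f\Big(\frac s{nb_n}-\frac u2\Big)(1-|u|)\,du+o(1+nb_n).$$

For the fine structure, let $|u|<1$ and put
$$P_u(\alpha)=\tfrac12(3-u^2-3\alpha^2),\qquad Q_u(\alpha)=\sqrt{\big((1+\alpha)^2-u^2\big)\big((1-\alpha)^2-u^2\big)} .$$
Define the random variable
$$F_u=P_u(\alpha)+Q_u(\alpha)\cos\theta ,$$
where $\alpha$ and $\theta$ are independent and uniform on $[-1+|u|,1-|u|]$ and $[0,2\pi]$. Its mean is $\mathbb EF_u=1+|u|-u^2$. Let $\langle\varrho^2\rangle$ denote the time average of $\varrho^2$ over a Kepler orbit in $\Sigma$.

**Theorem 3 (sub-clusters).**

(a) Let $b_n\to0$, $nb_n^2\to\gamma\in[0,\infty]$ and $m_n/n\to u\in(-1,1)$. The empirical distribution of $(Y_{n,m_n,j})_j$ converges weakly to the law of

* $F_u$, if $\gamma\le16/5$;
* $F_u$ reduced modulo $8/\gamma$ into an interval $(c,c+8/\gamma]$, if $0<\gamma<\infty$, where $c$ is chosen so that the mean is unchanged (such a $c$ exists, and the law does not depend on the choice);
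* the constant $1+|u|-u^2$, if $\gamma=\infty$.

(b) For an arbitrary sequence $b_n>0$, the limit
$$\frac1{n^2}\sum_{m,j}f\Big(\frac mn,Y_{n,m,j}\Big)\longrightarrow\int_\Sigma f\big(\ell_3,\langle\varrho^2\rangle\big)\,d\mu_L\tag{3}$$
holds for all $f\in C(\mathbb R^2)$ **if and only if $\limsup nb_n^2\le16/5$**.

For $b=Bh^q$ the comparison with earlier work is as follows.

| Statement | Previously | Here |
|---|---|---|
| Law (1) | $q>33/2$ | exactly $q>0$ |
| Limit law for $q\le0$ | none | Theorem 1(b) |
| Isolated cluster | $q>33/2$ | $q>1$, or $q=1$ and $B<1$ (false for $q=1$, $B>1$) |
| Isolated sub-clusters | $q>19$ | $q>1$, or $q=1$ and $B<1$ |
| Sub-cluster limit law | announced for $q>19$ | all $q>0$; (3) holds exactly for $q>\frac12$, or $q=\frac12$ and $B^2\le\frac{16}5$ |

## 2. A uniform eigenvalue bound

### 2.1 The Sturmian representation

Let $\mathcal K_m$ be the sector $L_3=m$ of $L^2(\mathbb R^3,dx/r)$. Norms of functions refer to $L^2(dx)$. By Hardy's inequality, $\frac12(\|\nabla\psi\|^2+\|\psi\|^2)$ is a closed form in $\mathcal K_m$ with domain $H^1\cap\mathcal H_m$. Its operator is $T=\frac r2(1-\Delta)$.

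In the parabolic coordinates $\xi=r+z$, $\eta=r-z$ we have $dx/r=\frac12d\xi\,d\eta\,d\varphi$ and $T=J_0+J_0'$, where
$$J_0=-\partial_\xi\,\xi\,\partial_\xi+\frac{m^2}{4\xi}+\frac\xi4 .$$
A prime denotes the same operator in the variable $\eta$.

Let $\phi_i$, $i\ge0$, be the orthonormal Laguerre functions on $(0,\infty)$. Each is $\xi^{|m|/2}e^{-\xi/2}$ times a polynomial of degree $i$ with positive leading coefficient. They satisfy
$$J_0\phi_i=\tfrac12c_i\phi_i,\qquad \xi\phi_i=a_{i+1}\phi_{i+1}+c_i\phi_i+a_i\phi_{i-1},\tag{4}$$
with $c_i=2i+|m|+1$ and $a_i=\sqrt{i(i+|m|)}$.

The functions $\psi_{il}=\pi^{-1/2}\phi_i(\xi)\phi_l(\eta)e^{im\varphi}$ form an orthonormal basis of $\mathcal K_m$. Each equals $(x_1\pm \mathrm i x_2)^{|m|}e^{-r}$ times a polynomial of degree $i+l$ in $(r,z)$. It therefore lies in $H^2$, and $T\psi_{il}=(i+l+|m|+1)\psi_{il}$. So the spectrum of $T$ consists of the integers $p>|m|$, with multiplicities $p-|m|$.

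Let $W=r\varrho^2=\frac12\xi\eta(\xi+\eta)\ge0$ and $\psi_\nu(x)=\psi(x/\nu)$. For $t>0$, scaling gives the identity of forms
$$\Big\langle\psi_\nu,\Big(D_m(t)+\frac1{2\nu^2}\Big)\psi_\nu\Big\rangle_{L^2}=\nu\,\big\langle\psi,(T+t\nu^4W-\nu)\psi\big\rangle_{\mathcal K_m}\tag{5}$$
on the common form domain $\{\psi\in H^1\cap\mathcal H_m:\varrho\psi\in L^2\}$.

Write $\lambda_k(\cdot)$ for the $k$-th eigenvalue in increasing order. The two forms in (5) have the same maximal dimension of a negative definite subspace, and the same maximal dimension of a nonpositive subspace. Hence
$$e_{m,k}(t)=-\frac1{2\nu^2}\quad\Longrightarrow\quad\lambda_k(T+t\nu^4W)=\nu .\tag{6}$$

**Lemma 4.** If $e_{m,k}(0)=-1/(2n^2)$, then for all $t\ge0$
$$0\le e_{m,k}(t)+\frac1{2n^2}\le t\,n^2(2n+1)^2 .$$

*Proof.* The lower bound follows from $t\varrho^2\ge0$.

For the upper bound, let $V$ be the spectral subspace $\{T\le n\}$. It has dimension $\binom{d+1}2\ge k$. On each ray from the origin, a function $\psi\in V$ is $e^{-r}$ times a polynomial in $r$ of degree at most $n-1$.

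Put $y=2r$. The orthonormal polynomials for the weight $y^2e^{-y}$ obey the recurrence in (4) with $|m|$ replaced by $2$. On polynomials of degree at most $n-1$, multiplication by $y$ thus has norm at most
$$\sqrt{n(n+2)}+(2n+1)+\sqrt{n^2-1}\le4n+2 .$$
Integrating over the rays gives $\|\varrho\psi\|\le\|r\psi\|\le(2n+1)\|\psi\|$.

Now take $\nu=n$ in (5). For $\psi\in V$ the right side is at most
$$tn^5\|\varrho\psi\|^2\le tn^2(2n+1)^2\|\psi_n\|^2 .$$
The min–max principle finishes the proof. ∎

### 2.2 From sub-clusters to the cluster

Let $\zeta_1,\zeta_2$ be independent and uniform on $[0,1)$. Put $\mathbf m_n=\lfloor n\zeta_1\rfloor-\lfloor n\zeta_2\rfloor$ and $\mathbf u=\zeta_1-\zeta_2$. Then
$$\mathbb P(\mathbf m_n=m)=\frac{n-|m|}{n^2},\qquad \mathbf u\text{ has density }1-|u|,\qquad\Big|\frac{\mathbf m_n}n-\mathbf u\Big|<\frac1n .\tag{7}$$
An average over the cluster is the expectation of the average over the sub-cluster $\mathbf m_n$. By dominated convergence, to find the limit of a bounded cluster average it suffices to treat sub-clusters with $m_n/n\to u$, for almost every $u$.

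**Proof of Theorem 1(a).** The bound on $Y$ is Lemma 4. It gives $|X_{n,m,j}+\frac m{2n}|\le\frac{9b}8$, and (7) gives the error estimate. ∎

## 3. Arbitrary field strength

Let $u=m/n$. On $\mathcal H_m$, the form of $H_{n,b}$ is
$$\int\Big[\frac1{2n^2}\big(|\partial_\varrho\psi|^2+|\partial_z\psi|^2\big)+U_{u,b}|\psi|^2\Big]dx .\tag{8}$$
For $u\ne0$ and $0<\delta<1$ we have $\frac1r\le\frac{\delta u^2}{2\varrho^2}+\frac1{2\delta u^2}$. Minimizing over $\varrho$ gives
$$H_{n,b}|_{\mathcal H_m}\ge\frac b2\big(\sqrt{1-\delta}\,|u|-u\big)-\frac1{2\delta u^2}.\tag{9}$$
The eigenvalues (2) lie below the essential spectrum of their sector, so
$$E_{n,m,j}<b\,u_-+\frac b{2n}.\tag{10}$$

**Lemma 5.** Let $m_n/n\to u\ne0$, $b_n\to b\in(0,\infty)$ and $E<bu_-$. The number of eigenvalues $\le E$ of $H_{n,b_n}|_{\mathcal H_{m_n}}$ is $n^2(\mathcal N_{u,b}(E)+o(1))$.

*Proof.* Smooth functions with compact support off the $z$-axis form a form core. The substitution $\psi=(2\pi\varrho)^{-1/2}e^{im_n\varphi}v(\varrho,z)$ therefore gives the Friedrichs realization, on the half-plane $\varrho>0$, of
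$$-\frac1{2n^2}(\partial_\varrho^2+\partial_z^2)+V_n,\qquad V_n=\frac{m_n^2-1/4}{2n^2\varrho^2}+\frac{b_n^2\varrho^2}8-\frac{b_nm_n}{2n}-\frac1r .$$
Fix $E'\in(E,bu_-)$. The infimum of $V_n+1/r$ tends to $bu_-$. Also $V_n\to+\infty$ as $\varrho\to0$, uniformly in $z$ and in large $n$. Hence, for large $n$, we have $V_n\ge E'$ outside a fixed compact rectangle in $\{\varrho>0\}$. On that rectangle $V_n\to U_{u,b}$ uniformly.

Cut the rectangle into small rectangles and apply Dirichlet–Neumann bracketing. The exterior contributes no spectrum $\le E$. A rectangle of area $a$ with constant potential $V$ contributes $\frac{n^2a}{2\pi}(E-V)_++O(n)$ eigenvalues, with either boundary condition. Let $n\to\infty$, and then let the mesh tend to zero. ∎

**Proof of Theorem 1(b).** All $X_{n,m,j}$ lie in $[-\frac12,2]$. The lower bound follows from part (a). The upper bound follows from part (a) when $b\le1$, and from (10) when $b\ge1$.

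By §2.2, it suffices to show that $X_{n,m_n,j}\to\mathcal X_{b_*}(u)$ uniformly in $j$ whenever $m_n/n\to u$ with $0<|u|<1$. For $b_*=0$ this is part (a). For $b_*=\infty$, divide (9) and (10) by $b_n$, let $n\to\infty$, and then let $\delta\to0$.

Now let $0<b_*<\infty$. The indices $k=\binom d2+j$ satisfy $k/n^2\to\kappa:=\frac12(1-|u|)^2>0$, uniformly in $j$. On $(-\infty,b_*u_-)$ the function $\mathcal N_{u,b_*}$ is continuous, vanishes for very negative $E$, and is strictly increasing where it is positive. So it is less than $\kappa$ to the left of $\mathcal E_{b_*}(u)$ and greater than $\kappa$ to the right.

Lemma 5 now gives $\liminf\min_jE_{n,m_n,j}\ge\mathcal E_{b_*}(u)$. The bound $\limsup\max_jE_{n,m_n,j}\le\mathcal E_{b_*}(u)$ follows from Lemma 5 if $\mathcal E_{b_*}(u)<b_*u_-$, and from (10) otherwise. ∎

**Proof of Theorem 1(c).** For $t>0$, $D_m(t)$ is an analytic family of type (B) [K, Ch. VII]. Together with Lemma 4, this shows that each $e_{m,k}$ is continuous on $[0,\infty)$. It is therefore enough to treat a general $\tilde e$ with $\tilde e(0)=-1/(2n^2)$.

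Where $t>0$ and $\tilde e(t)<0$, the function $\tilde e$ is locally a continuous selection from finitely many analytic eigenvalue branches. So it is piecewise analytic there, and $\tilde e'=\|\varrho\psi\|^2\ge0$ for a normalized eigenfunction $\psi$. We claim that
$$m^2/2\le\|\varrho\psi\|\le5n^2\qquad\text{whenever }\tilde e\le-\frac1{4n^2}.\tag{11}$$

For the upper bound let $r_M=\min(r,M)$. The eigenvalue equation gives, in the sense of forms,
$$\langle r_M\psi,(D_m(t)-\tilde e)r_M\psi\rangle=\tfrac12\big\||\nabla r_M|\psi\big\|^2\le\tfrac12 .$$
The left side is at least $\|r_M\psi\|^2/(4n^2)-\|r_M\psi\|$. Hence $\|r_M\psi\|\le5n^2$, and we let $M\to\infty$.

For the lower bound let $m\ne0$. Since $\tilde e<0$,
$$\tfrac12m^2\|\psi/\varrho\|^2\le\tfrac12\|\nabla\psi\|^2\le\langle\psi,\psi/r\rangle\le\|\psi/\varrho\| .$$
Combined with $1\le\|\varrho\psi\|\,\|\psi/\varrho\|$, this proves (11).

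Put $\Theta=n^2\tilde e(b^2/8n^6)+\frac12$, so that the scaled shift is $X=-\frac m{2n}+\frac\Theta b$. Integrating $\tilde e'$ and using (11), we get
$$\Theta\ge\min\Big(\frac14,\frac{m^4b^2}{32n^4}\Big)\ \text{ for all }b,\qquad \Theta\le\frac{25b^2}8\ \text{ for }b^2<\frac2{25}.$$
If $b_n\to0$, these bounds and (7) give (1).

Otherwise, pass to a subsequence with $b_n\to b_*\in(0,\infty]$. Then $\Theta/b_n\ge c>0$ for $|m|\ge n/2$ and large $n$. This follows from the first bound if $b_*<\infty$, and from (9) if $b_*=\infty$. Since $\Theta\ge0$ for all $m$, the law (1) fails for $f=\arctan$. ∎

## 4. Proof of Theorem 2

We first exclude large angular momenta. Let $b\le3/16$, $u=m/n$ and $|u|\ge3$. If $\varrho\ge4$, then $U_{u,b}\ge-1/4$. If $\varrho\le4$, then $b\varrho/2\le|u|/(2\varrho)$, and so
$$U_{u,b}\ge\frac{u^2}{8\varrho^2}-\frac1\varrho\ge-\frac2{u^2}>-\frac14 .$$
By (8), the spectrum of $H_{n,b}$ below $-1/4$ comes from the sectors $|m|<3n$. In particular it is discrete.

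Each such eigenvalue has the form $E=n^2e_{m,k}(t)-\frac{bm}{2n}$. Define its *level* $p>|m|$ by $e_{m,k}(0)=-1/(2p^2)$. By Lemma 4,
$$0\le E+\frac{n^2}{2p^2}+\frac{bm}{2n}\le\frac98b^2\Big(\frac pn\Big)^4 .\tag{12}$$

Suppose $b_n\le\delta_n\to0$ and $|E+\frac12|\le\delta_n$. The first inequality in (12) gives $1-n^2/p^2\le5\delta_n$, so $p\le2n$ for large $n$. The two inequalities together then give $s:=p-n=O(n\delta_n)$. For all eigenvalues whose level satisfies such a bound, (12) yields
$$E+\frac12=\frac sn-\frac{b_nm}{2p}+O(\delta_n^2),\qquad|m|<p .\tag{13}$$

*First half of (a).* Take $\delta_n=1/n$. Since $\limsup nb_n<1$, (13) shows that for large $n$ we have $|E+\frac12|\le\frac1{2n}$ exactly when $s=0$. By Theorem 1(a), the sub-cluster $m$ lies in an interval with left endpoint $-\frac12-\frac{b_nm}{2n}$ and length $\frac{b_n^2}8(2+\frac1n)^2$. For large $n$ this length is less than the spacing $\frac{b_n}{2n}$.

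*Part (b).* Let $\operatorname{supp}f\subset[-K,K]$ with $K\ge1$, and take $\delta_n=Kb_n$. For a suitable constant $K'$, only the integers $|s|\le K'nb_n$ contribute to either side. There are $O(1+nb_n)$ of them.

Level $p=n+s$ has $p-|m|$ eigenvalues in the sector $m$. We use (13), the relation $p/n\to1$, the uniform continuity of $f$, and (7) with $p$ in place of $n$. They show that this level contributes
$$\int_{-1}^1f\Big(\frac s{nb_n}-\frac u2\Big)(1-|u|)\,du+o(1)$$
to the normalized trace, uniformly in $s$. Summing over $s$ proves (b).

*Second half of (a).* Suppose $nb_n\ge\beta>1$. Choose $0\le f\le1$, continuous with compact support in $(-\frac12,\frac12)$, such that
$$\int_{-1}^1f(y-u/2)(1-|u|)\,du\ge c_1>0\qquad\text{for }0\le y\le1/\beta .$$
The terms $1\le s\le nb_n/\beta$ in (b) sum to at least $c_1nb_n/(2\beta)$. The cluster accounts for the term $s=0$, up to $o(1)$. Hence at least $cn^2$ other eigenvalues have $(E+\frac12)/b_n\in\operatorname{supp}f$. They lie in the convex hull of the cluster, because $\min X_{n,m,j}\to-\frac12$ and $\max X_{n,m,j}\to\frac12$. ∎

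## 5. All cluster eigenvalues up to $O(b^4)$

Define $J_+\phi_i=a_{i+1}\phi_{i+1}$ and $J_-\phi_i=a_i\phi_{i-1}$. On the linear span $\mathcal D$ of the $\psi_{il}$, (4) gives
$$\xi=2J_0+J_++J_-,\qquad[J_0,J_\pm]=\pm J_\pm,\qquad[J_-,J_+]=2J_0 .$$
The same holds for $\eta$ and the primed operators, which commute with the unprimed ones.

Thus $W$ is a linear combination of words of length three in these six generators, with coefficients independent of $m$. Grouping the words by the amount by which they change $T$, we write
$$W=\sum_{\sigma=-3}^3W_\sigma,\qquad[T,W_\sigma]=\sigma W_\sigma,\qquad W_\sigma^*=W_{-\sigma}\quad\text{on }\mathcal D .$$
The block-diagonal part $W_0$ is nonnegative, because $W$ is.

On the spectral subspace $\{T\le M\}$ each generator has norm at most $M+1$, since $a_i\le a_{i+1}\le(c_i+1)/2$. A commutator of two words of length three is a combination of words of length five. Therefore, on $\{T\le12n\}$,
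$$\|W_\sigma\|\le Cn^3,\qquad\|[W_\sigma,W_{\sigma'}]\|\le Cn^5 .\tag{14}$$
In this section all constants are absolute, and operator norms are taken in $\mathcal K_m$.

**Lemma 6.** There are $c_0,C>0$ such that, for $|m|<n$, $0<g\le c_0n^{-2}$ and $k\le\binom{d+1}2$,
$$|\lambda_k(T+gW)-\lambda_k(T+gW_0)|\le Cg^2n^5 .$$
Moreover, $\lambda_k(T+gW_0)$ is unchanged when the operator is restricted to $\{T\le2n\}$.

*Proof.* Let $\chi_0$ be continuous, equal to $1$ on $(-\infty,5]$, equal to $0$ on $[6,\infty)$, and linear in between. Put
$$\chi=\chi_0(T/n),\qquad Z=\sum_{\sigma\ne0}\chi W_\sigma\chi,\qquad S=g\sum_{\sigma\ne0}\frac1\sigma\chi W_\sigma\chi .$$
These are finite-rank operators with range in $\mathcal D$. They satisfy $Z^*=Z$, $S^*=-S$, $[S,T]=-gZ$ and $\|Z\|\le Cn^3$.

Since
$$[\chi,W_\sigma]=W_\sigma\big(\chi_0((T+\sigma)/n)-\chi_0(T/n)\big),$$
we have $\|[\chi,W_\sigma]\|\le Cn^2$. The Leibniz rule and (14) then give $\|[S,W]\|+\|[S,Z]\|\le Cgn^5$.

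The unitary $e^S$ preserves the form domain, because $e^S-1$ has range in $\mathcal D$. We obtain
$$e^S(T+gW)e^{-S}=T+gW+g\int_0^1e^{\tau S}\big([S,W]-Z\big)e^{-\tau S}d\tau=\widetilde T+\mathcal R ,$$
where $\widetilde T=T+gW-gZ$ and $\|\mathcal R\|\le g\|[S,W]\|+g\|[S,Z]\|\le Cg^2n^5$.

Let $\Pi$ be the projection onto $\{T\le2n\}$. Since $2n+3\le5n$, we have $Z\Pi=(W-W_0)\Pi$. So $\Pi$ reduces $\widetilde T$, and $\widetilde T=T+gW_0$ on $\operatorname{Ran}\Pi$.

On the orthogonal complement we use only $W\ge0$ and $W_0\ge0$. There, both $\widetilde T$ and $T+gW_0$ are at least $2n-Cgn^3$, which exceeds $3n/2$ if $c_0$ is small.

On $\operatorname{Ran}\Pi$, the trial space $\{T\le n\}$ shows that the $k$-th eigenvalue is at most $n+Cgn^3<3n/2$. Hence
$$\lambda_k(\widetilde T)=\lambda_k\big((T+gW_0)|_{\operatorname{Ran}\Pi}\big)=\lambda_k(T+gW_0).$$
The bound on $\mathcal R$ finishes the proof. ∎

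For $p>|m|$, let $R_{p,m}$ be the restriction of $p^{-3}W_0$ to $\ker(T-p)$. Denote its eigenvalues by $w_{p,m,j}$, $1\le j\le p-|m|$.

**Proposition 7.** Given $n$, $|m|<n$ and $b>0$, let $y_1\le y_2\le\cdots$ list the numbers
$$\frac{8(p-n)}{nb^2}+\Big(\frac pn\Big)^3w_{p,m,j},\qquad p>|m|,\quad1\le j\le p-|m| .$$
There are absolute constants $b_0,C>0$ such that, for $b\le b_0$ and $1\le j\le d$,
$$\big|Y_{n,m,j}-y_{\binom d2+j}\big|\le Cb^2 .$$

*Proof.* Put $k=\binom d2+j$ and $Y=Y_{n,m,j}\in[0,9]$. For small $b$ we have $e_{m,k}(t)=-1/(2\nu^2)$, where
$$\nu=n(1-b^2Y/4)^{-1/2}=n+\frac{nb^2}8Y+O(nb^4).$$
Let $g_0=tn^4=b^2/(8n^2)$ and $g=t\nu^4=g_0(1+O(b^2))$. By (6) and Lemma 6,
$$\nu=\lambda_k(T+gW_0)+O(nb^4).$$
By (14) and the last statement of Lemma 6, replacing $g$ by $g_0$ costs $O(|g-g_0|n^3)=O(nb^4)$. Finally, $\lambda_k(T+g_0W_0)=n+\frac{nb^2}8y_k$. Comparing the two expressions for $\nu$ proves the claim. ∎

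## 6. Proof of Theorem 3

**Lemma 8.** We have $0\le R_{p,m}\le3$. If $p\to\infty$ and $m/p\to u\in(-1,1)$, the empirical distribution of the eigenvalues of $R_{p,m}$ converges to the law of $F_u$.

*Proof.* Use the basis $\psi_{il}$ with $i+l=p-|m|-1$, so that $c_i+c_l=2p$. By (4), the relevant matrix elements of $\xi^2$ are
$$(\xi^2)_{i,i}=\tfrac32c_i^2+\tfrac12(1-m^2),\qquad(\xi^2)_{i+1,i}=a_{i+1}(c_i+c_{i+1}).$$
Since $W=\frac12(\xi^2\eta+\xi\eta^2)$, the matrix $R_{p,m}$ is tridiagonal. Put $\alpha_i=(i-l)/p$. The diagonal entries are
$$\frac{3c_ic_l+1-m^2}{2p^2}=P_{m/p}(\alpha_i)+\frac1{2p^2}.$$
The entries joining $\psi_{il}$ and $\psi_{i+1,l-1}$ are
$$\frac{2a_{i+1}a_l}{p^2}=\frac12Q_{m/p}\Big(\alpha_i+\frac1p\Big).$$
As $P_u\le\frac32$ and $0\le Q_u\le1$ on $|\alpha|\le1-|u|$, we get $R_{p,m}\le3$. Nonnegativity follows from $W_0\ge0$.

For the limit we use the moment argument of [KMS]. Fix an integer $M\ge1$, and expand the $i$-th diagonal entry of $R_{p,m}^M$ as a sum over closed paths of length $M$. The entries are uniformly continuous functions of $(m/p,\alpha_i)$. So, apart from at most $2M$ boundary indices, this diagonal entry equals
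$$\frac1{2\pi}\int_0^{2\pi}\big(P_{m/p}(\alpha_i)+Q_{m/p}(\alpha_i)\cos\theta\big)^Md\theta+o(1),$$
uniformly in $i$. The $\alpha_i$ are the midpoints of an equal partition of $[-1+|m|/p,\,1-|m|/p]$. Averaging over $i$ gives a Riemann sum converging to $\mathbb EF_u^M$. The supports are bounded, so convergence of moments suffices. ∎

The formula for $\langle\varrho^2\rangle$ in the next proof is that of [S] and [H].

**Lemma 9.** Under $\mu_L$, the conditional law of $\langle\varrho^2\rangle$ given $\ell_3=u$ is the law of $F_u$.

*Proof.* Let $A$ be the Runge–Lenz vector and $e=|A|$, so that $\ell\cdot A=0$ and $|\ell|^2=1-e^2$. In orthonormal coordinates along $A$ and $\ell\times A$, the orbit is $(\cos\tau-e,\sqrt{1-e^2}\sin\tau)$, with time element $(1-e\cos\tau)\,d\tau$.

The squares of the two coordinates have time averages $\frac12+2e^2$ and $\frac12(1-e^2)$. Their product has average $0$. It follows that $\langle r^2\rangle=1+\frac32e^2$ and $\langle z^2\rangle=\frac52A_3^2+\frac12(1-e^2-\ell_3^2)$. Therefore
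$$\langle\varrho^2\rangle=\tfrac12\big(1+\ell_3^2+4|A|^2-5A_3^2\big).$$

The measure induced by $\mu_L$ on the space of orbits is the $SO(4)$-invariant one [AHV, §6]. Under it, $v_\pm=\ell\pm A$ are independent and uniform on the unit sphere. Their third components are independent and uniform on $[-1,1]$. Given $\ell_3=u$, the variable $\alpha=A_3$ is therefore uniform on $|\alpha|\le1-|u|$.

The difference of the azimuths of $v_\pm$, which we write as $\pi+\theta$, is uniform and independent of $(u,\alpha)$. Finally,
$$4|A|^2=2-2v_+\cdot v_-=2-2(u^2-\alpha^2)+2Q_u(\alpha)\cos\theta .$$
Substituting gives $\langle\varrho^2\rangle=P_u(\alpha)+Q_u(\alpha)\cos\theta$. ∎

In particular $0\le F_u\le\frac52$. The distribution function $\Phi$ of $F_u$ is continuous, since $Q_u(\alpha)>0$ for $|\alpha|<1-|u|$.

**Proof of Theorem 3(a).** Write $m=m_n$ and $\Lambda_n=8/(nb_n^2)$. By Proposition 7 we may replace $Y_{n,m,j}$ by $y_{\binom d2+j}$. The empirical distribution function of these $d$ numbers is $\min(1,\max(0,G_n))$, where
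$$G_n(y)=\frac1d\Big(\#\{k:y_k\le y\}-\binom d2\Big).$$
Let $\Phi_{n,s}$ be the empirical distribution function of the numbers $(p/n)^3w_{p,m,j}$ with $p=n+s$. Since $\sum_{-d<s<0}(d+s)=\binom d2$,
$$G_n(y)=\sum_{s>-d}\frac{d+s}d\big[\Phi_{n,s}(y-s\Lambda_n)-\mathbf 1_{s<0}\big].$$

Fix $y$. Because $0\le w_{p,m,j}\le3$, only the terms with $|s|\Lambda_n\le|y|+3$ can be nonzero. There are $O(1+1/\Lambda_n)$ of these, and they satisfy $s=O(nb_n^2)=o(n)$.

On this range $(d+s)/d\to1$ and $\sup|\Phi_{n,s}-\Phi|\to0$, uniformly in $s$. Indeed, Lemma 8 applies along every sequence $s_n=o(n)$, and weak convergence to a continuous distribution function is uniform. Thus
$$G_n(y)=G^{\Lambda_n}(y)+o(1+1/\Lambda_n),\tag{15}$$
where
$$G^\Lambda(y)=\sum_{s\in\mathbb Z}\big[\Phi(y-s\Lambda)-\mathbf 1_{s<0}\big]=\mathbb E\Big(\Big\lfloor\frac{y-F_u}\Lambda\Big\rfloor+1\Big).$$

*Case $\gamma=0$.* Here $\Lambda_n\to\infty$, so $G_n(y)\to\Phi(y)$.

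*Case $0<\gamma<\infty$.* Here $G_n\to G^\Lambda$ pointwise, with $\Lambda=8/\gamma$. The function $G^\Lambda$ is continuous and nondecreasing, and $G^\Lambda(y+\Lambda)=G^\Lambda(y)+1$. It therefore has a zero.

The reduction of $F_u$ modulo $\Lambda$ into $(c,c+\Lambda]$ is
$$\widetilde F=F_u+\Lambda\big(\lfloor(c-F_u)/\Lambda\rfloor+1\big).$$
Its mean is $\mathbb EF_u+\Lambda G^\Lambda(c)$, so the mean is unchanged exactly when $G^\Lambda(c)=0$. For such $c$ and for $c\le y\le c+\Lambda$,
$$\mathbb P(\widetilde F\le y)=\mathbb E\,\#\big((F_u+\Lambda\mathbb Z)\cap(c,y]\big)=G^\Lambda(y).$$
Hence $\widetilde F$ has distribution function $\min(1,\max(0,G^\Lambda))$, whichever zero $c$ is used. If $\gamma\le16/5$, then $\Lambda\ge5/2$, and $c=0$ gives $\widetilde F=F_u$ almost surely.

*Case $\gamma=\infty$.* Here $\Lambda_n\to0$, and (15) gives $\Lambda_nG_n(y)\to y-\mathbb EF_u$. So $G_n(y)\to+\infty$ for $y>\mathbb EF_u$, and $G_n(y)\to-\infty$ for $y<\mathbb EF_u$. The limit is the point mass at $\mathbb EF_u=1+|u|-u^2$. ∎

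**Proof of Theorem 3(b).** All the points $(m/n,Y_{n,m,j})$ lie in $[-1,1]\times[0,9]$, so §2.2 applies to every continuous $f$.

Suppose $\limsup nb_n^2\le16/5$. Every subsequence has a further subsequence along which $nb_n^2\to\gamma\le16/5$. Along it, (3) follows from part (a), Lemma 9 and §2.2. Hence (3) holds for the whole sequence.

Otherwise, choose a subsequence with $nb_n^2\to\gamma\in(16/5,\infty]$ and $b_n\to b_*\in[0,\infty]$. Along it the joint distribution of $(m/n,Y_{n,m,j})$ converges. For almost every $u$, the limiting conditional law of $Y$ is supported in an interval of length $8/\gamma<5/2$, with the convention $8/\infty=0$. For $b_*=0$ this is part (a). For $b_*>0$ the conditional law is a point mass, by the proof of Theorem 1(b) and the identity $Y=\frac8b(X+\frac m{2n})$.

On the other hand, the support of $F_u$ contains the two points
$$P_u(0)+Q_u(0)=\tfrac52-\tfrac32u^2\qquad\text{and}\qquad P_u(1-|u|)=3|u|-2u^2 .$$
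Its diameter thus exceeds $8/\gamma$ for all small $|u|$. The two conditional laws differ on a set of $u$ of positive measure, so (3) fails. ∎
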